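\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\title{Optimal posterior contraction rates for\\ mixed multinomial logit choice models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian nonparametric estimation of choice probabilities in the mixed multinomial logit model with $d$ random coefficients. We first show that every prior is consistent on its weak support if and only if the differences between covariates are integrable. This removes the compactness and prior moment assumptions of De Blasi, James and Lau (2010). We then determine the optimal rate. For $d\ge2$, regular covariate distributions and mixing distributions with tails of order $t^{-s}$, the minimax rate in both $L_1$ and $L_2$ is
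\[
n^{-(2s+d)/(4s+4d-2)}.
\]
The case $s=0$ covers every mixing distribution. A single prior attains this rate for all $s$, without logarithmic loss. A Dirichlet process with a heavy-tailed base measure, or with a normal base measure and the usual normal inverse Wishart hyperprior, attains it with $n$ replaced by $n/\log n$. An example shows that, for these priors, the logarithm cannot be removed from the $L_2$ rate. The upper bounds also apply to panel data.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider an individual who selects one of $J\ge2$ alternatives, described by covariates $x=(x_1,\dots,x_J)$ with $x_j\in\R^d$. If the utility of alternative $j$ is $\beta\cdot x_j$ plus an independent Gumbel error, utility maximization leads to the multinomial logit probabilities of McFadden (1974),
\[
k_j(x,\beta)=\frac{\exp(\beta\cdot x_j)}{\sum_{l=1}^J\exp(\beta\cdot x_l)},\qquad j=1,\dots,J.
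\]
We write $k=(k_1,\dots,k_J)$. When the preference vector $\beta$ varies across the population with distribution $G$, the vector of choice probabilities becomes
\begin{equation}\label{eq:mmnl}
q_G(x)=\int_{\R^d}k(x,\beta)\,G(\dd\beta).
\end{equation}
This is the mixed multinomial logit (MMNL) model. Its flexibility, established by McFadden and Train (2000), depends on leaving $G$ unrestricted.

De Blasi, James and Lau (2010) placed a nonparametric prior on $G$ and proved that the posterior of $q_G$ is $L_1$-consistent at any $G_0$ in the weak support of the prior. They assumed a compact covariate space, positive choice probabilities and a finite first moment for the prior predictive distribution. Their theorem gives no rate.

Frequentist work on \eqref{eq:mmnl} includes the fixed-grid estimators of Fox, Kim and Yang (2016). The closest result to ours is due to Li, Zhang and Bing (2026), who analyse a sieve maximum likelihood estimator for $J=2$, under fixed and random designs. When $G_0$ has tails of order $t^{-s}$ and the covariates are bounded, their bound on the squared error is $n^{-2s/(2s+d)}(\log n)^{d+1}$. It requires a sieve radius tuned to $s$, and its exponent vanishes as $s\to0$.

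In this article we find the exact condition under which weak support implies consistency, and the exact minimax rate. The optimal squared error is $n^{-(2s+d)/(2s+2d-1)}$, for any number of alternatives. This improves the exponent above for every $s$, because
\[
(2s+d)^2-2s(2s+2d-1)=d^2+2s>0,
\]
and the new exponent stays above $1/2$ as $s\to0$. We show that posterior distributions attain the optimal rate with no knowledge of $s$, and that standard Dirichlet process priors miss it by an explicit power of $\log n$.

The improvement comes from a property of the logit kernel. It remains analytic under complex perturbations of $\beta$ that are proportional to $|\beta|$ in the radial direction. As a result, the ball $\{|\beta|\le R\}$ splits into about $R^{d-1}$ cells of analyticity, rather than $R^d$. We combine this with the covering numbers of half-spaces. The limiting case $s=0$ is related to known results on mixtures of half-space indicators: see Gautier and Kitamura (2013) for the random coefficients binary choice model, and Makovoz (1996) and Siegel and Xu (2024) for approximation and entropy.

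The paper is organized as follows. Section~\ref{sec:models} states the results and discusses specific priors. Section~\ref{sec:panel} deals with panel data. Sections~\ref{sec:p1}--\ref{sec:p4} contain the proofs of the four theorems.

\section{Bayesian MMNL models}\label{sec:models}

Let $\PP$ be the set of probability measures on $\R^d$, with the weak topology. The observations $(X_i,Y_i)$ are independent, $X_i$ has distribution $M$, and $Y_i=j$ with probability $q_{G_0,j}(x)$ given $X_i=x$. We write $\Pb_0$ and $\E_0$ for probability and expectation under this model. A prior on $\PP$ is denoted by $\pp$, and the posterior after $n$ observations by $\pp_n$. With $|\cdot|$ the Euclidean norm, put
\[
\|f\|_p=\Bigl(\int|f(x)|^p\,M(\dd x)\Bigr)^{1/p},\qquad x_{jl}=x_j-x_l,\qquad D(x)=\max_{j,l}|x_{jl}|.
\]

\subsection{Posterior consistency}

\begin{definition}
The prior $\pp$ is consistent at $G_0$ if $\pp_n\{G:\|q_G-q_{G_0}\|_1>\epsilon\}\to0$, $\Pb_0$-almost surely, for every $\epsilon>0$.
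\end{definition}

\begin{theorem}\label{thm:cons}
For any covariate distribution $M$, the following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] $\int D(x)\,M(\dd x)<\infty$;
\item[\textup{(ii)}] every prior on $\PP$ is consistent at every $G_0$ in its weak support.
\end{enumerate}
\end{theorem}

A compact covariate space satisfies (i), and the choice probabilities in \eqref{eq:mmnl} are always positive. Theorem~\ref{thm:cons} therefore contains Theorem~1 of De Blasi, James and Lau (2010), and shows that no moment condition on the prior is needed.

\begin{remark}
All our statements concern $q_G$ and not $G$, which need not be identified. For $J=2$, every symmetric $G$ gives $q_G\equiv(1/2,1/2)$. In particular, the equivalence between weak convergence and $L_1$ convergence of choice probabilities in Lemma~1 of De Blasi, James and Lau (2010) needs an identification assumption. We do not use it.
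\end{remark}

\subsection{Rates of contraction}

Whenever rates are discussed, we assume $d\ge2$. For $s\ge0$ and $L\ge1$, define
\[
\PP_{s,L}=\bigl\{G\in\PP:\ G(|\beta|>t)\le\tfrac12(L/t)^s\text{ for all }t\ge L\bigr\},
\qquad r(s)=\frac{2s+d}{4s+4d-2}.
\]
A distribution with a finite $s$th moment belongs to $\PP_{s,L}$ for some $L$, and every distribution belongs to some $\PP_{0,L}$. We use three conditions on the covariates.
\begin{enumerate}
\item[(M1)] $\int\e^{\lambda D(x)}M(\dd x)<\infty$ for every $\lambda\ge0$.
\item[(M2)] For every $\lambda\ge0$ there is $C_\lambda$ such that $\int_{\{|\theta\cdot x_{jl}|\le t\}}\e^{\lambda D(x)}M(\dd x)\le C_\lambda t$ for all unit vectors $\theta$, all $j\ne l$ and all $t>0$.
\item[(M3)] $M$ dominates a positive multiple of Lebesgue measure on a non-empty open subset of $\R^{Jd}$.
\end{enumerate}
Condition (M1) holds for all bounded or sub-Gaussian covariates, discrete or not. All three hold for the uniform distribution on a cube and for non-degenerate normal distributions.

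Our first rate concerns mixtures of Dirichlet processes. Given $\vartheta\sim\pi$, let $\tilde G$ be a Dirichlet process with base measure $aF_\vartheta$, where $a>0$ is fixed. That is,
\begin{equation}\label{eq:stick}
\tilde G=\sum_{i\ge1}p_i\delta_{Z_i},\qquad p_i=V_i\prod_{l<i}(1-V_l),
\end{equation}
where the $Z_i$ are i.i.d.\ $F_\vartheta$ given $\vartheta$, and the $V_i$ are i.i.d.\ beta$(1,a)$ and independent of the rest. We require the base measure not to be too light-tailed.
\begin{enumerate}
\item[(D)] There is $A>0$ such that, for all large $R$, with $\pi$-probability at least $R^{-A}$ the distribution $F_\vartheta$ has a density at least $R^{-A}$ on $\{|\beta|\le R\}$.
\end{enumerate}

\begin{theorem}\label{thm:dp}
Let $\pp$ be the law of \eqref{eq:stick} and assume \textup{(D)}. Let $s\ge0$ and $L\ge1$. Assume \textup{(M1)}, and also \textup{(M2)} if $s=0$. Then, for some constant $C$,
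\[
\sup_{G_0\in\PP_{s,L}}\E_0\,\pp_n\bigl\{G:\|q_G-q_{G_0}\|_2>C(\log n/n)^{r(s)}\bigr\}\to0 .
\]
\end{theorem}

Thus, under (M1) and (M2), the posterior contracts at rate $(\log n/n)^{d/(4d-2)}$ or faster at \emph{every} $G_0$. This is faster than $n^{-1/4}$ in any dimension. The next theorem shows that the exponent is optimal, and that another prior avoids the logarithm.

\begin{theorem}\label{thm:minimax}
\textup{(a)} Assume \textup{(M1)}. There is a prior, depending only on $M$, with the following property. For every $L\ge1$ and $s>0$, and also for $s=0$ if \textup{(M2)} holds, there is $C$ such that, for all large $n$,
\[
\sup_{G_0\in\PP_{s,L}}\E_0\,\pp_n\bigl\{G:\|q_G-q_{G_0}\|_2>Cn^{-r(s)}\bigr\}\le2\exp\bigl(-n^{1-2r(s)}\bigr).
\]
\textup{(b)} Assume \textup{(M2)} and \textup{(M3)}. For every $s\ge0$ and $L\ge1$ there is $c>0$ such that, for all large $n$ and every estimator $\hat q$, possibly randomized,
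\[
\sup_{G_0\in\PP_{s,L}}\Pb_0\bigl\{\|\hat q-q_{G_0}\|_1>cn^{-r(s)}\bigr\}\ge\tfrac12 .
\]
\end{theorem}

By Jensen's inequality, the posterior mean in (a) has $L_2$ risk $O(n^{-r(s)})$. Hence $n^{-r(s)}$ is the minimax rate in both $L_1$ and $L_2$ under (M1)--(M3). Part (b) applies to a draw from any posterior, so no prior does better. The prior in (a) is built from nets and is not intended for computation. One may therefore ask whether the Dirichlet process is itself exactly optimal. It is not.

\begin{theorem}\label{thm:log}
Let $J=2$, let the difference between the two covariate vectors be standard normal in $\R^d$, and let $s>0$. There is $G_0\in\PP_{s,1}$ such that, for every prior of the form \eqref{eq:stick} satisfying \textup{(D)}, and some $c>0$ depending on the prior,
\[
\E_0\,\pp_n\bigl\{G:\|q_G-q_{G_0}\|_2\le c(\log n/n)^{r(s)}\bigr\}\to0 .
\]
\end{theorem}

\begin{remark}
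If $G_0$ has moments of all orders, our theorems give the rate $n^{-1/2+\eta}$ for every $\eta>0$, but they do not identify logarithmic factors. For bounded support or exponential tails and $J=2$, Li, Zhang and Bing (2026) give upper bounds with explicit powers of $\log n$. We also do not know whether Theorem~\ref{thm:log} has an analogue in $L_1$.
\end{remark}

\subsection{Illustration}

Condition (D) holds for a single Dirichlet process whose base measure has a density at least $c(1+|\beta|)^{-A}$. Examples are the multivariate Student and Cauchy distributions.

It also holds for the prior that De Blasi, James and Lau (2010) implement for non-panel data. There $F_\vartheta=N(\mu,\tau)$, $\mu\mid\tau\sim N(m,\tau/\lambda)$, and $\tau$ is inverse Wishart with $\nu_0>d-1$ degrees of freedom. The event $\{R^2I\preceq\tau\preceq2R^2I,\ |\mu|\le R\}$ has probability at least a negative power of $R$. On this event the $N(\mu,\tau)$ density is at least $cR^{-d}$ on $\{|\beta|\le R\}$. So this prior adapts to all $s$ without modification.

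The predictive distribution of this prior is Student with $\nu_0-d+1$ degrees of freedom. With the values $d=\nu_0=2$ used in their simulations it is Cauchy, and so has no first moment. Theorems~\ref{thm:cons} and~\ref{thm:dp} cover this case.

\section{Bayesian modeling for panel data}\label{sec:panel}

Suppose that each individual makes $T$ choices with the same $\beta$, facing covariates $x^{(1)},\dots,x^{(T)}$. Given $\beta$, the sequence $y=(y_1,\dots,y_T)$ has probability
\[
\prod_{t=1}^Tk_{y_t}(x^{(t)},\beta)=\frac{\exp(\beta\cdot\tilde x_y)}{\sum_{y'}\exp(\beta\cdot\tilde x_{y'})},
\qquad \tilde x_y=\sum_{t=1}^Tx^{(t)}_{y_t}.
\]
This is a logit kernel with $J^T$ alternatives, and $D(\tilde x)\le\sum_tD(x^{(t)})$. The law of $\tilde x$ is typically singular, but Theorem~\ref{thm:cons} and, for $s>0$, Theorems~\ref{thm:dp} and~\ref{thm:minimax}(a) do not require a density. For fixed $T$ they therefore apply to the probabilities of whole choice sequences, as soon as each $x^{(t)}$ satisfies the relevant moment condition. In particular, Theorem~\ref{thm:cons} covers the Dirichlet mixture of normals proposed for panel data by De Blasi, James and Lau (2010).

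\section{Proof of Theorem \ref{thm:cons}}\label{sec:p1}

From now on, $c$ and $C$ are positive constants that may change from line to line. They may depend on $J,d,s,L,M$ and the prior, but not on $n$ or on $G_0\in\PP_{s,L}$. Put
\[
\Psi(t)=\int_{-\infty}^t\e^{-|y|/2}\,\dd y,\qquad
\Delta(x;\beta,\beta')=\sum_{j\ne l}\bigl|\Psi(\beta\cdot x_{jl})-\Psi(\beta'\cdot x_{jl})\bigr|.
\]
Note that $\Delta$ is bounded and that $\Delta\le J^2D(x)|\beta-\beta'|$. The first lemma is the property of the kernel on which the paper rests.

\begin{lemma}\label{lem:kernel}
There are $c_0\in(0,1/2]$ and $C$, depending only on $J$ and $d$, with the following property. If $D(x)\le1$ and $\beta,\beta'\in\R^d$, then $\zeta=(z,w)\mapsto k(x,(1+z)\beta+w)$ is holomorphic near the polydisc $\{|\zeta|_\infty\le c_0\}\subset\mathbb{C}^{1+d}$. On this polydisc it is bounded by $C$ and
\begin{equation}\label{eq:kernel}
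|k(x,(1+z)\beta+w)-k(x,(1+z)\beta'+w)|\le C\Delta(x;\beta,\beta').
\end{equation}
For $\zeta=0$, inequality \eqref{eq:kernel} holds for every $x$.
\end{lemma}

\begin{proof}
Let $y_l=\beta\cdot x_l$, $y^*=\max_ly_l$ and $v_l=w\cdot x_{l1}$, so that $|v_l|\le\sqrt d\,c_0$. Then
\[
k_j(x,(1+z)\beta+w)=\frac{\e^{(1+z)(y_j-y^*)+v_j}}{\sum_l\e^{(1+z)(y_l-y^*)+v_l}}.
\]
For $t\le0$ we have
\[
|\e^{(1+z)t+v_l}-\e^t|\le(|z||t|+|v_l|)\,\e^{t/2+|v_l|}\le Cc_0 .
\]
Since $\sum_l\e^{y_l-y^*}\ge1$, the denominator has modulus at least $1/2$ if $c_0$ is small. This gives holomorphy and $|k_j|\le C\e^{(y_j-y^*)/2}$. Hence $|k_jk_l|\le C\e^{-|y_j-y_l|/2}$.

Along the segment from $\beta$ to $\beta'$ we have $\dd k_j=(1+z)\sum_{l\ne j}k_jk_l\,\dd(y_j-y_l)$, and each $y_j-y_l$ is monotone. Integration gives \eqref{eq:kernel}. The bound on $D(x)$ was used only to control $v_l$, which vanishes when $w=0$.
\end{proof}

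For a finite measure $\nu$ on the covariates, let $\rho_\nu(\beta,\beta')=\int\Delta(x;\beta,\beta')\,\nu(\dd x)$. Haussler (1995) proved that a class of $[0,1]$-valued functions of pseudo-dimension at most $m$ has $t$-packing number at most $\e(m+1)(2\e/t)^m$, in $L_1$ of any probability measure. As $\beta$ ranges over an $m$-dimensional affine space, the functions $(x,j,l)\mapsto\Psi(\beta\cdot x_{jl})$ have pseudo-dimension at most $m$, because $\Psi$ is increasing. Consequently:
\begin{enumerate}
\item[(H)] If $\nu$ has mass at most one and $0<t\le1$, every subset of an $m$-dimensional affine subspace of $\R^d$ has a $t$-net for $\rho_\nu$ with at most $Ct^{-m}$ points, where $C$ depends only on $J$ and $d$.
\end{enumerate}
We shall also use that $k_j(x,\beta)\ge\e^{-|\beta|D(x)}/J$, whence
\begin{equation}\label{eq:lower}
q_{G,j}(x)\ge J^{-1}G(|\beta|\le R)\,\e^{-RD(x)}\qquad\text{for all }R>0.
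\end{equation}

Define the likelihood ratio $\Lambda_n(G)=\prod_{i\le n}q_{G,Y_i}(X_i)/q_{G_0,Y_i}(X_i)$, its integral $I_n=\int\Lambda_n\,\dd\pp$, and
\[
h^2(G,G')=\int\sum_j\bigl(q_{G,j}^{1/2}-q_{G',j}^{1/2}\bigr)^2\dd M,\qquad
\chi^2(G)=\int\sum_j\frac{(q_{G,j}-q_{G_0,j})^2}{q_{G,j}}\,\dd M .
\]
Then $h^2(G,G')\le\sqrt J\,\|q_G-q_{G'}\|_1$ and $\|q_G-q_{G'}\|_1\le\|q_G-q_{G'}\|_2\le2h(G,G')$. The next lemma is a form of the square root argument of Walker (2004).

\begin{lemma}\label{lem:post}
\textup{(a)} Let a Borel set $\SSS\subset\PP$ be covered by countably many Borel sets $A_i$, each contained in an $h$-ball of radius $\epsilon$. Put $\Sigma=\sum_i\pp(A_i)^{1/2}$. For $t>2\epsilon$ and $\kappa>0$,
\begin{align*}
\E_0\bigl[\pp_n(\SSS^c);\,I_n\ge\kappa\bigr]&\le\kappa^{-1}\pp(\SSS^c),\\
\E_0\bigl[\pp_n\{G\in\SSS:h(G,G_0)>t\};\,I_n\ge\kappa\bigr]&\le\kappa^{-1/2}\,\Sigma\,\e^{-n(t-2\epsilon)^2/2}.
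\end{align*}
\textup{(b)} If $\pp\{\chi^2\le\epsilon^2\}\ge\e^{-n\epsilon^2}$, then $\Pb_0(I_n<\e^{-3n\epsilon^2})\le\e^{-n\epsilon^2}$.
\end{lemma}

\begin{proof}
The first inequality follows from $\E_0\Lambda_n(G)=1$. For the second, let $A=A_i\cap\{h(\cdot,G_0)>t\}$ have positive prior mass, and put $W_n=\int_A\Lambda_n\,\dd\pp$. The ratio $W_{n+1}/W_n$ is the likelihood ratio, at observation $n+1$, of the mean $\bar G$ of the posterior conditioned on $A$. Since $h$-balls are convex, $h(\bar G,G_0)\ge t-2\epsilon$. Given the first $n$ observations, $(W_{n+1}/W_n)^{1/2}$ thus has mean $1-h^2(\bar G,G_0)/2\le\e^{-(t-2\epsilon)^2/2}$. Hence
\[
\E_0W_n^{1/2}\le\pp(A_i)^{1/2}\e^{-n(t-2\epsilon)^2/2}.
\]
Now use $\pp_n(A)\le\pp_n(A)^{1/2}=(W_n/I_n)^{1/2}$ and sum over $i$.

For (b), let $B=\{\chi^2\le\epsilon^2\}$. Jensen's inequality gives $\pp(B)/I_n\le\pp(B)^{-1}\int_B\Lambda_n^{-1}\dd\pp$. On $B$ we have $\E_0\Lambda_n^{-1}=(1+\chi^2)^n\le\e^{n\epsilon^2}$. So $\E_0I_n^{-1}\le\e^{2n\epsilon^2}$, and Markov's inequality applies.
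\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
If $G_m\to G_0$ weakly, then $q_{G_m}\to q_{G_0}$ pointwise. By tightness and \eqref{eq:lower}, $|\log(q_{G_0,j}/q_{G_m,j})|\le C(1+D)$ uniformly in $m$. By dominated convergence, the Kullback--Leibler divergence $\int\sum_jq_{G_0,j}\log(q_{G_0,j}/q_{G_m,j})\,\dd M$ tends to zero. Each Kullback--Leibler neighborhood of $G_0$ therefore contains a weak neighborhood, and has positive prior mass. It is standard that this implies, for every $c>0$, that $I_n\ge\e^{-nc}$ eventually almost surely (Barron, Schervish and Wasserman (1999), Lemma~4).

By \eqref{eq:kernel} and (H) with $m=d$, the set of functions $k(\cdot,\beta)$ is totally bounded in $L_1(M)$. So is its closed convex hull, which contains every $q_G$. For any $t>0$, finitely many $h$-balls of radius $t/4$ thus cover $\PP$. Lemma~\ref{lem:post}(a), with $\SSS=\PP$ and $\kappa=\e^{-nt^2/8}$, gives
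\[
\sum_n\E_0\bigl[\pp_n\{h(G,G_0)>t\};\,I_n\ge\e^{-nt^2/8}\bigr]\le\sum_n\Sigma\,\e^{-nt^2/16}<\infty,
\]
and consistency follows.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
Suppose that (i) fails. Then $\int|v\cdot x_{jl}|\,\dd M=\infty$ for some $v\in\R^d$ and $j\ne l$. Take
\[
G_0=\delta_0,\qquad G_i=\delta_{v/i}\quad(i\ge1),\qquad G_*=(\delta_0+\delta_v)/2 .
\]
Then $\|q_{G_*}-q_{G_0}\|_1>0$, $\Lambda_n(G_*)\ge2^{-n}$ and $\Lambda_n(G_i)\le J^n$. Under $G_0$ the choice is uniform, and $-\sum_{y}\log k_y(x,v/i)\ge|v\cdot x_{jl}|/i$. By the law of large numbers, $n^{-1}\log\Lambda_n(G_i)\to-\infty$ almost surely for each $i\ge1$. We can therefore choose $n_1<n_2<\cdots$ with
\[
\Pb_0\Bigl\{\max_{1\le i\le m}\Lambda_{n_m}(G_i)>4^{-n_m}\Bigr\}\le2^{-m}.
\]
Put $n_0=0$. Give $G_i$ prior mass $2^{-i-1}(4J)^{-n_{i-1}}$ for $i\ge1$, and give the remaining mass, which is at least $1/2$, to $G_*$. Then $G_0$ is in the weak support. Almost surely, for all large $m$, the $G_i$ together contribute at most $4^{-n_m}$ to $I_{n_m}$, while $G_*$ contributes at least $2^{-n_m-1}$. Hence $\pp_{n_m}(\{G_*\})\to1$, and the prior is not consistent at $G_0$.
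\end{proof}

\section{Proof of Theorem \ref{thm:dp}}\label{sec:p2}

Let $\nu_L=\e^{(L+1)D}M$, let $\cH=L_2(\nu_L;\R^J)$, and write $\|\cdot\|_{L}$ for its norm. By \eqref{eq:lower},
\begin{equation}\label{eq:chi}
\chi^2(G)\le4J\|q_G-q_{G_0}\|_L^2\qquad\text{whenever }G(|\beta|\le L+1)\ge1/4 .
\end{equation}
For $\lambda\ge1$ we have $\Delta(x;\beta,\lambda\beta)\le2\sum_{j\ne l}\e^{-|\beta\cdot x_{jl}|/2}$. Consequently, if a measure $\nu$ satisfies $\nu(|\theta\cdot x_{jl}|\le t)\le C_1t$ for all unit $\theta$, $j\ne l$ and $t>0$, then
\begin{equation}\label{eq:radial}
\rho_\nu(\beta,\lambda\beta)\le CC_1/|\beta|\qquad\text{for all }\lambda\ge1 .
\end{equation}

The main step is to place the weighted kernels in the convex hull of a small set.

\begin{lemma}\label{lem:dict}
Let $u\ge0$ and $V=2(d-1)/(2u+1)$. Assume \textup{(M1)}, and also \textup{(M2)} if $u=0$. There is a set $\cF\subset\cH$ such that:
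\begin{enumerate}
\item[\textup{(a)}] for $0<t\le1$, $\cF$ can be covered by $Ct^{-V}$ balls of radius $t$;
\item[\textup{(b)}] the closed absolutely convex hull $\cK_u$ of $\cF$ contains $(1+|\beta|)^{-u}k(\cdot,\beta)$ for every $\beta\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N^*(t,\cF)$ be the number of balls of radius $t$ needed to cover the elements of $\cF$ of norm greater than $t$. It is subadditive under unions. For (a) it suffices to prove $N^*(t,\cF)\le Ct^{-V}$ for all $t>0$.

In Steps 1 and 2 we replace $\nu_L$ by any measure $\nu$ on $\{D\le1\}$ of mass at most one. If $u=0$, we suppose that $\nu$ satisfies the hypothesis of \eqref{eq:radial} with $C_1=1$. The constants in these steps depend only on $J$, $d$ and $u$.

\emph{Step 1: construction.} By Lemma~\ref{lem:kernel}, for $|\zeta|_\infty<c_0$,
\[
k(x,(1+z)\beta+w)=\sum_{\alpha\in\mathbb{N}_0^{1+d}}(\zeta/c_0)^\alpha f_\alpha(x,\beta).
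\]
Cauchy's inequalities, \eqref{eq:kernel} and the boundedness of $\Delta$ give, uniformly in $\alpha$,
\begin{equation}\label{eq:cauchy}
\|f_\alpha(\cdot,\beta)\|\le C_0,\qquad
\|f_\alpha(\cdot,\beta)-f_\alpha(\cdot,\beta')\|^2\le C_0^2\,\rho_\nu(\beta,\beta'),
\end{equation}
the norms being taken in $L_2(\nu)$.

Let $b=1+c_0/4$. Let $B_0$ be a $c_0/8$-net, in the maximum norm, of the cube $\{|\beta|_\infty\le1\}$. For $i\ge1$, let $B_i$ be such a net of the surface $\{|\beta|_\infty=b^i\}$, contained in that surface. We may take $|B_i|\le Cb^{i(d-1)}$. Every $\beta\in\R^d$ can be written as $(1+z)\beta'+w$, with $\beta'\in B_i$ for some $i$, $|(z,w)|_\infty\le c_0/4$ and $b^i\le1+|\beta|$. Put
\[
\cF_\alpha=\{b^{-iu}f_\alpha(\cdot,\beta'):\ i\ge0,\ \beta'\in B_i\},\qquad
\cF=2^{d+1}\bigcup_\alpha2^{-|\alpha|}\cF_\alpha .
\]
Since $\sum_\alpha|(2\zeta/c_0)^\alpha|\le\sum_\alpha2^{-|\alpha|}=2^{d+1}$, the expansion above proves (b).

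\emph{Step 2: covering numbers.} We claim that $N^*(t,\cF_\alpha)\le Ct^{-V}$, uniformly in $\alpha$. The bound for $\cF$ then follows from $\sum_\alpha2^{-|\alpha|V}<\infty$.

Suppose first that $u>0$. The elements with index $i$ have norm at most $t$ unless $tb^{iu}<C_0$. For $i\ge1$, the set $B_i$ lies in $2d$ affine hyperplanes. By \eqref{eq:cauchy} and (H) with $m=d-1$,
\[
N^*(t,\cF_\alpha)\le C\sum_{i\ge0}\min\bigl\{b^{i(d-1)},\,(tb^{iu})^{-2(d-1)}\bigr\}.
\]
The first sequence in the minimum increases geometrically and the second decreases geometrically. They cross at $b^i=t^{-2/(2u+1)}$, so the sum is at most $Ct^{-V}$.

Suppose now that $u=0$. By boundedness it is enough to cover $\cF_\alpha$ by $Ct^{-2(d-1)}$ balls of radius $Ct$, for $t\le1$. There are at most $Ct^{-2(d-1)}$ elements with $b^i\le t^{-2}$. If $b^i>t^{-2}$, then by \eqref{eq:radial} each $\beta'\in B_i$ is within $\rho_\nu$-distance $Ct^2$ of its radial projection on $\{|\beta|_\infty=t^{-2}\}$. By (H), this surface has a $t^2$-net with at most $Ct^{-2(d-1)}$ points. The claim follows from \eqref{eq:cauchy}.

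\emph{Step 3: unbounded covariates.} Let $\mathcal X_0=\{D\le1\}$ and $\mathcal X_m=\{2^{m-1}<D\le2^m\}$ for $m\ge1$. Consider the image of $\nu_L$ restricted to $\mathcal X_m$ under $x\mapsto2^{-m}x$. By (M1), and (M2) if $u=0$, it is $C2^{-(2u+4)m}$ times a measure as in Steps 1 and 2. Moreover,
\[
k(x,\beta)=k(2^{-m}x,2^m\beta),\qquad(1+|\beta|)^{-u}\le2^{mu}(1+2^m|\beta|)^{-u}.
\]
We thus obtain $\cF^m\subset\cH$ with $N^*(t,\cF^m)\le C(2^{-(u+2)m}/t)^V$, such that $(1+|\beta|)^{-u}k(\cdot,\beta)1_{\mathcal X_m}$ lies in the closed absolutely convex hull of $2^{mu}\cF^m$. The set $\cF=\bigcup_m2^{m(u+1)+1}\cF^m$ satisfies (b) because $\sum_m2^{-m-1}=1$. It satisfies (a) because $\sum_m2^{-mV}<\infty$.
\end{proof}

To use the Dirichlet process, we need approximations with few atoms and non-negative weights. The next lemma provides them. It is in the spirit of iterated rounding (Bansal (2019)) and of results on quadrature with positive weights (Hayakawa, Oberhauser and Lyons (2022); Neumayer, Sch\"afer and Ullrich (2026)).

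\begin{lemma}\label{lem:sparse}
Let finitely many vectors $f_i$ in a Hilbert space lie within distance $\delta>0$ of a subspace of dimension at most $N$, where $N\ge1$. Let $p_i\ge0$, $S=\sum_ip_i$ and $e_i\in\R$. There are $y_i\ge0$, at most $3N+4$ of them non-zero, such that
\[
\sum_ie_iy_i=\sum_ie_ip_i,\qquad\Bigl\|\sum_i(y_i-p_i)f_i\Bigr\|\le\sqrt{2/N}\,S\delta .
\]
\end{lemma}

\begin{proof}
We may assume $S>0$ and, by repeating vectors, $p_i\le S/N$. Let $Q$ be the orthogonal projection on the subspace and $g_i=f_i-Qf_i$. Consider the polytope of all $y$ with $0\le y_i\le S/N$ and
\[
\sum_iy_i=S,\qquad\sum_ie_i(y_i-p_i)=0,\qquad\sum_i(y_i-p_i)Qf_i=0 .
\]
It contains $p$. Let $y$ maximize $\Phi(y)=2\delta^2|y|^2-\|\sum_i(y_i-p_i)g_i\|^2$ over it. Since $\Phi(y)\ge\Phi(p)\ge0$ and $|y|^2\le S^2/N$, the error bound holds.

Let $I=\{i:0<y_i<S/N\}$. The vectors $v$ supported on $I$ that satisfy the homogeneous versions of the three constraints form a space of dimension at least $|I|-N-2$. For such $v$, both $y+\epsilon v$ and $y-\epsilon v$ are feasible when $\epsilon$ is small. Maximality then forces $2\delta^2|v|^2\le\|\sum_iv_ig_i\|^2$. Summing over an orthonormal basis of this space gives
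\[
2\delta^2(|I|-N-2)\le\sum_{i\in I}\|g_i\|^2\le\delta^2|I| .
\]
Hence $|I|\le2N+4$. At most $N$ further coordinates equal $S/N$.
\end{proof}

Put $\gamma=(2s+d)/(2d-2)$, so that $r(s)=\gamma/(2\gamma+1)$.

\begin{lemma}\label{lem:approx}
Assume \textup{(M1)}, and also \textup{(M2)} if $s=0$.
\begin{enumerate}
\item[\textup{(a)}] For $0<t\le1$, the set $\{q_G:G\in\PP_{s,L}\}$ can be covered by $\exp(Ct^{-1/\gamma})$ balls of radius $t$ in $\cH$.
\item[\textup{(b)}] For $G\in\PP_{s,L}$ and $N\ge2$, there is $G'\in\PP$ with at most $CN$ atoms, all of norm at most $N^C$, such that $G'(|\beta|\le L)\ge1/2$ and $\|q_G-q_{G'}\|_L\le CN^{-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_1=s+1$ and $u_2=s/2$. For $G\in\PP_{s,L}$ and $R\ge L$, integration of the tail bound gives
\begin{equation}\label{eq:split}
\int_{|\beta|\le R}(1+|\beta|)^{u_1}\dd G\le CR^{u_1-s},\qquad
\int_{|\beta|>R}(1+|\beta|)^{u_2}\dd G\le CR^{u_2-s}.
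\end{equation}

(a) We use the following theorem of Carl (1997); see also Ball and Pajor (1990) and van der Vaart and Wellner (1996), Theorem~2.6.9. If a subset of a Hilbert space has covering numbers $O(t^{-V})$ as $t\to0$, then the logarithms of the covering numbers of its closed absolutely convex hull are $O(t^{-2V/(V+2)})$.

For $V$ as in Lemma~\ref{lem:dict} we have $2V/(V+2)=(d-1)/(u+d/2)$. So $\cK_u$ is covered by $\exp(CR^{d-1})$ balls of radius $R^{-u-d/2}$. By \eqref{eq:split},
\[
q_G\in CR^{u_1-s}\cK_{u_1}+CR^{u_2-s}\cK_{u_2}.
\]
The right-hand side is covered by $\exp(CR^{d-1})$ balls of radius $CR^{-s-d/2}$. Since $(s+d/2)/(d-1)=\gamma$, this proves (a).

(b) Project the mass of $G$ outside the ball of radius $R'=LN^A$ radially on the boundary of that ball. This changes $q_G$ in $\cH$ by at most $C(R')^{-s}$ if $s>0$. If $s=0$, it changes $q_G$ by at most $C(R')^{-1/2}$, by \eqref{eq:kernel} and \eqref{eq:radial}. For a large constant $A$, the change is $O(N^{-\gamma})$. Next partition the ball into small cells, and move the mass of each cell to a point of least norm in its closure. The resulting change is arbitrarily small. Neither operation increases $|\beta|$. We may therefore assume that $G\in\PP_{s,L}$ has finite support in the ball of radius $R'$.

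Let $R=LN^{1/(d-1)}$. Split $G$ into its restrictions to $\{|\beta|\le L\}$, $\{L<|\beta|\le R\}$ and $\{|\beta|>R\}$. Take $u=u_1$ for the first two parts and $u=u_2$ for the third. For a part $\sum_iw_i\delta_{\beta_i}$, set
\[
e_i=(1+|\beta_i|)^{-u},\qquad p_i=w_i/e_i,\qquad f_i=e_ik(\cdot,\beta_i).
\]
Then $S=\sum_ip_i\le CR^{u-s}$ by \eqref{eq:split}. By Lemma~\ref{lem:dict}(a), $\cF$ lies within distance $\delta=CN^{-1/V}\le CR^{-u-1/2}$ of the span of $N$ vectors. The same is then true of $\cK_u$, and hence of the $f_i$.

Lemma~\ref{lem:sparse} replaces the part by the measure $\sum_ie_iy_i\delta_{\beta_i}$, which has the same total mass and at most $3N+4$ atoms. The error is at most
\[
CN^{-1/2}R^{u-s}R^{-u-1/2}\le CR^{-s-d/2}\le CN^{-\gamma}.
\]
Let $G'$ be the sum of the three new measures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
Let $n$ be large, $\epsilon_n=(\log n/n)^{r(s)}$ and $N=\lceil(n/\log n)^{1/(2\gamma+1)}\rceil$. Then $N^{-\gamma}\le\epsilon_n$ and $N\log n\asymp n\epsilon_n^2$.

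\emph{Step 1: prior mass.} Apply Lemma~\ref{lem:approx}(b) to $G_0$, obtaining $G'=\sum_{i\le m}w_i\delta_{\beta_i}$ with $m\le CN\le n$. Write $w_i=v_i\prod_{l<i}(1-v_l)$ with $v_i\in[0,1]$. Consider the event
\[
|V_i-v_i|\le n^{-3},\qquad|Z_i-\beta_i|\le n^{-1},\qquad i=1,\dots,m .
\]
A subinterval of $[0,1]$ of length $\eta$ has beta$(1,a)$ probability at least $\min(a\eta,\eta^a)$. Together with (D), for $R$ a power of $n$, this shows that the event has prior probability at least $n^{-CN}$.

On the event, $\sum_{i\le m}|p_i-w_i|\le1/n$, and hence $\sum_{i>m}p_i\le1/n$. By \eqref{eq:kernel} and (M1), $\|q_{\tilde G}-q_{G'}\|_L\le C/n$. Also $\tilde G(|\beta|\le L+1)\ge1/4$, so $\chi^2(\tilde G)\le C\epsilon_n^2$ by \eqref{eq:chi}. The hypothesis of Lemma~\ref{lem:post}(b) thus holds with $\epsilon=C_1\epsilon_n$, for a large constant $C_1$.

\emph{Step 2: a sieve.} We truncate the stick-breaking series, as in Shen, Tokdar and Ghosal (2013). Let $N'=C_2N$, where $C_2$ is a large integer. Let $\SSS$ be the closed set of all $G$ that give mass at least $1-1/n$ to some set of $N'$ points. The variable $-\log\sum_{i>N'}p_i$ is gamma with shape $N'$ and rate $a$. Since $N$ grows like a power of $n$,
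\[
\pp(\SSS^c)\le\frac{(a\log n)^{N'}}{N'!}\le\e^{-cN'\log n}\le\e^{-4n\epsilon^2}
\]
if $C_2$ is large enough. Lemma~\ref{lem:post}, with $\kappa=\e^{-3n\epsilon^2}$, now gives
\begin{equation}\label{eq:sieve}
\E_0\,\pp_n(\SSS^c)\le2\e^{-n\epsilon^2}.
\end{equation}

\emph{Step 3: entropy of the sieve.} By (H), the whole of $\R^d$ has a $1/n$-net for $\rho_M$ with at most $Cn^d$ points. This is why heavy prior tails do no harm. For each $G\in\SSS$, $q_G$ is within $L_1$ distance $C/n$ of a mixture with $N'$ atoms in this net and weights that are multiples of $n^{-2}$. So $\SSS$ is covered by $\exp(CN'\log n)\le\exp(C_3n\epsilon^2)$ balls of $h$-radius $Cn^{-1/2}\le\epsilon$.

Apply Lemma~\ref{lem:post} with $\Sigma\le\exp(C_3n\epsilon^2)$ and $t$ a large multiple of $\epsilon$. Combined with \eqref{eq:sieve}, it gives $\E_0\pp_n\{h(G,G_0)>t\}\le4\e^{-n\epsilon^2}$. All constants are uniform over $G_0\in\PP_{s,L}$.
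\end{proof}

\section{Proof of Theorem \ref{thm:minimax}}\label{sec:p3}

\begin{proof}[Proof of part \textup{(a)}]
We use a prior on nets, following the ideas of Barron and Cover (1991) and Ghosal, Ghosh and van der Vaart (2000). Fix integers $L,i,m\ge1$. Call $s\ge0$ \emph{admissible} if every subset of $\PP_{s,L}$ that is $2^{-i}$-separated for $\|q_G-q_{G'}\|_L$ has at most $\e^m$ elements. The classes $\PP_{s,L}$ are nested in $s$, so the union of the admissible ones has the same property. Let $\mathcal N_{L,i,m}$ be a maximal separated subset of this union, possibly empty, and define
\[
\pp=W^{-1}\sum_{L,i,m\ge1}\e^{-L-i-3m}\sum_{G\in\mathcal N_{L,i,m}}\delta_G .
\]
The normalizing constant satisfies $W\le1$, and $W>0$ by Lemma~\ref{lem:approx}(a). Moreover,
\[
\Sigma=\sum_G\pp(\{G\})^{1/2}\le W^{-1/2}\sum_{L,i,m}\e^{-(L+i+m)/2}<\infty .
\]

Let $G_0\in\PP_{s,L}$, where we may take $L$ to be an integer, and write $r=r(s)$. Choose $i$ with $2^{-i}\asymp n^{-r}$. By Lemma~\ref{lem:approx}(a), $s$ is admissible for some $m\le Cn^{r/\gamma}=Cn^{1-2r}$. So there is $G\in\mathcal N_{L,i,m}$ with $\|q_G-q_{G_0}\|_L\le2^{-i}$. It satisfies $G(|\beta|\le L)\ge1/2$, so $\chi^2(G)\le Cn^{-2r}$ by \eqref{eq:chi}. Its prior mass is at least $\exp(-Cn^{1-2r})$.

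Apply Lemma~\ref{lem:post}, taking for $\SSS$ the set of atoms of $\pp$ and for the $A_i$ the singletons. Take $\epsilon$ a large multiple of $n^{-r}$, $\kappa=\e^{-3n\epsilon^2}$ and $t=5\epsilon$. Then
\[
\E_0\pp_n\{h(G,G_0)>5\epsilon\}\le\e^{-n\epsilon^2}+\Sigma\,\e^{-3n\epsilon^2},
\]
which proves (a).
\end{proof}

For part (b) we use nearly orthogonal ridge functions. Such constructions appear in Makovoz (1996) and Siegel and Xu (2024), and for $L_p$ with $p<2$ in Ma, Siegel and Xu (2022). Here they must be built from logit kernels with controlled $|\beta|$, and must work on an arbitrary open set of covariates. Let $\sigma(y)=1/(1+\e^{-y})$. The Fourier transform of $\sigma'$ is $\omega(t)=\pi t/\sinh(\pi t)$.

\begin{proof}[Proof of part \textup{(b)}]
\emph{Step 1: reduction to two alternatives.} In the open set of (M3), choose $\bar x$ such that the points $\bar x_j$ are distinct and no three are collinear. Their convex hull has an edge. After relabelling, there is therefore a unit vector $\theta_0$ with
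\[
\theta_0\cdot\bar x_1=\theta_0\cdot\bar x_2>\theta_0\cdot\bar x_l\qquad\text{for }l\ge3 .
\]
For a small fixed $\eta>0$, let $U=\{x:|x_j-\bar x_j|\le\eta\text{ for all }j\}$, and let $\Theta$ be the set of unit vectors within $\eta^2$ of $\theta_0$. Write $z=x_{12}$. For $x\in U$ and $\theta\in\Theta$ we have $|z|\ge c$ and $\theta\cdot x_{l1}\le-c$ for $l\ge3$. Hence
\begin{equation}\label{eq:binary}
|k_1(x,t\theta)-\sigma(t\theta\cdot z)|\le J\e^{-ct},\qquad t>0 .
\end{equation}
Also $|\theta\cdot\bar x_{12}|\le\eta/2$. So, under Lebesgue measure on $U$, the variable $\theta\cdot z$ has a density bounded below near zero, uniformly in $\theta\in\Theta$.

\emph{Step 2: ridge functions.} Choose $c_1,\dots,c_{d+1}$ with $\sum_l|c_l|=1$ and $\sum_lc_ll^{-2i}=0$ for $i=0,\dots,d-1$. Put $\psi(y)=\sum_lc_l\sigma(ly)$. Its behavior at $-\infty$ shows that $\psi\ne0$. Since $\sum_lc_l=0$, the function $\psi$ and its derivatives decay exponentially. The Fourier transform of $\psi'$ is $\sum_lc_l\omega(t/l)$, which is $O(t^{2d})$ at zero because $\omega$ is smooth and even. Thus $\hat\psi$ is integrable and $|\hat\psi(t)|\le C\min(1,|t|^d)$.

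For large $R$, take $1/R$-separated points $\theta_1,\dots,\theta_m\in\Theta$ with $m\asymp R^{d-1}$, and put $\psi_i(x)=\psi(R\theta_i\cdot z)$. We claim that
\begin{equation}\label{eq:three}
\int_U\psi_i^2\,\dd x\ge\frac cR,\qquad
\sup_U\sum_i\psi_i^2\le\frac{Cm}R,\qquad
\int_U\Bigl(\sum_ia_i\psi_i\Bigr)^2\dd x\le\frac CR\sum_ia_i^2 .
\end{equation}
The first inequality follows from Step 1. For the second, note that when $|z|\ge c$ and $y\ge1$, at most $CyR^{d-2}$ of the $\theta_i$ satisfy $R|\theta_i\cdot z|\le y$, and use the decay of $\psi$.

For the third, the image of Lebesgue measure on $U$ under $x\mapsto z$ is dominated by a multiple of the standard normal distribution. Let $\Gamma$ be the Gram matrix of the $\psi_i$ under that distribution, and let $\varrho=\theta_i\cdot\theta_{i'}\ge0$. Fourier inversion gives
\[
\Gamma_{ii'}=\frac1{4\pi^2}\iint\hat\psi(t)\hat\psi(t')\exp\Bigl\{-\frac{R^2}2\bigl[(t+\varrho t')^2+(1-\varrho^2)t'^2\bigr]\Bigr\}\dd t\,\dd t' .
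\]
Integrate first in $t$, using that $\hat\psi$ is bounded, and then in $t'$. Since $1-\varrho^2\ge|\theta_i-\theta_{i'}|^2/2$, we obtain
\[
|\Gamma_{ii'}|\le CR^{-1}(1+R|\theta_i-\theta_{i'}|)^{-d-1}.
\]
The absolute row sums of $\Gamma$ are therefore at most $C/R$, which proves the claim.

\emph{Step 3: a family of mixing distributions.} Let $w=\frac12((d+1)R)^{-s}$. For $\xi\in\{-1,1\}^m$, define
\[
G_\xi=(1-w)\delta_0+\frac wm\sum_{i=1}^m\sum_{l=1}^{d+1}(|c_l|+\xi_ic_l)\,\delta_{lR\theta_i}.
\]
This is a probability measure in $\PP_{s,L}$. We have
\[
q_{G_\xi}=\bar q+\frac wm\sum_i\xi_ig_i,\qquad g_i=\sum_lc_lk(\cdot,lR\theta_i),
\]
where $\bar q$ is a vector of choice probabilities with entries at least $1/(2J)$. Since $\sum_lc_l=0$, it follows from \eqref{eq:kernel}, \eqref{eq:radial} and (M2) that $\|g_i\|_2^2\le C/R$.

Let $\xi$ be uniformly distributed and put $\delta=w/\sqrt{mR}\asymp R^{-s-d/2}$. The mutual information $I$ between $\xi$ and the data is at most $n$ times the mean Kullback--Leibler divergence of $q_{G_\xi}$ from $\bar q$. Bounding this by the chi-square divergence gives
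\begin{equation}\label{eq:info}
I\le2Jn\,(w/m)^2\sum_i\|g_i\|_2^2\le Cn\delta^2 .
\end{equation}

\emph{Step 4: small balls.} Fix any $f$ with $\|f\|_1<\infty$, and let
\[
F(\xi)=\int_U\Bigl|f_1-\bar q_1-\frac wm\sum_i\xi_i\psi_i\Bigr|\,\dd x .
\]
By (M3) and \eqref{eq:binary}, $\|f-q_{G_\xi}\|_1\ge cF(\xi)-C\e^{-cR}$. Symmetry under $\xi\mapsto-\xi$, Khintchine's inequality and the first two bounds in \eqref{eq:three} give
\[
\E F(\xi)\ge\frac{cw}m\int_U\Bigl(\sum_i\psi_i^2\Bigr)^{1/2}\dd x
\ge\frac{cw}m\,\frac{\int_U\sum_i\psi_i^2\,\dd x}{(\sup_U\sum_i\psi_i^2)^{1/2}}\ge c\delta .
\]
The function $F$ is convex on $\R^m$. By the third bound in \eqref{eq:three}, its Lipschitz constant is at most $C\delta/\sqrt m$. Talagrand's inequality states that a convex $\ell$-Lipschitz function of independent signs deviates from its mean by more than $t$ with probability at most $C\e^{-ct^2/\ell^2}$ (Ledoux (2001), Chapter~4). Hence, for some $c_*>0$ and all large $R$,
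\[
p:=\sup_f\Pb\bigl\{\|f-q_{G_\xi}\|_1\le c_*\delta\bigr\}\le\e^{-cm}.
\]

\emph{Step 5: Fano's inequality.} The event $\{\|\hat q-q_{G_\xi}\|_1\le c_*\delta\}$ has probability at most $p$ under the product of the marginal laws of $\xi$ and $\hat q$. By the data processing inequality and \eqref{eq:info}, its probability under their joint law is at most
\[
\frac{I+\log2}{\log(1/p)}\le CnR^{-(2s+2d-1)}+\frac Cm .
\]
Take $R=An^{1/(2s+2d-1)}$ with $A$ a large constant. The right-hand side is then at most $1/2$ for large $n$, and $\delta\asymp n^{-r(s)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}\label{sec:p4}

By \eqref{eq:sieve}, the posterior concentrates on mixtures with few significant atoms. We show that no such mixture is close to $q_{G_0}$. This strategy for bounding a posterior rate from below is related to that of Castillo (2008). The approximation bound uses orthogonal expansions of ridge functions, as in Maiorov (1999), and a rank argument related to those of Hinrichs, Krieg, Novak and Vyb\'\i ral (2021).

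Let $\dd\theta$ be the uniform probability on the unit sphere of $\R^d$, and fix a unit vector $v$. Let $G_0$ be the law of $W\theta$, where $W$ and $\theta$ are independent,
\[
\Pb(W=0)=\tfrac12,\qquad\Pb(W>t)=\tfrac12t^{-s}\quad(t\ge1),
\]
and $\theta$ has distribution $(1+v\cdot\theta)\,\dd\theta$. Then $G_0\in\PP_{s,1}$.

\begin{lemma}\label{lem:atoms}
In the setting of Theorem~\ref{thm:log}, every $G$ with at most $N$ atoms, and no other mass, satisfies $\|q_G-q_{G_0}\|_2\ge cN^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $H_p$ be the orthonormal Hermite polynomials, and let $b_p$ be the Hermite coefficients of $y\mapsto\E\sigma(Wy)$. For $p=2i+1$, Gaussian integration by parts and Fourier inversion give
\[
(-1)^ib_p=\frac1{2\pi\sqrt{p!}}\,\E\Bigl[1_{\{W>0\}}\int t^{2i}\,\omega(t/W)\,\e^{-t^2/2}\,\dd t\Bigr].
\]
The integrand is non-negative, and $\omega(t/W)\ge\omega(2)$ when $W>\sqrt p$ and $|t|\le2\sqrt p$. The probability density proportional to $t^{2i}\e^{-t^2/2}$ has second moment $p$, so it gives mass at least $3/4$ to $\{|t|\le2\sqrt p\}$. Therefore
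\begin{equation}\label{eq:hermite}
|b_p|\ge c\,\Pb(W>\sqrt p)\,\frac{(2i-1)!!}{\sqrt{(2i+1)!}}\ge c\,p^{-s/2-3/4}.
\end{equation}

Let $z=x_{12}$, which is standard normal. For unit vectors $\theta$ and $\theta'$, the inner product of $H_p(\theta\cdot z)$ and $H_{p'}(\theta'\cdot z)$ is $(\theta\cdot\theta')^p$ if $p=p'$, and zero otherwise. So $H_p(\theta\cdot z)\mapsto\theta^{\otimes p}$ extends to an isometry. Let $\theta_l$ be the directions of the non-zero atoms of $G$. For suitable coefficients $a_{lp}$,
\begin{equation}\label{eq:chaos}
\|q_G-q_{G_0}\|_2^2\ge\sum_{p\text{ odd}}\Bigl\|b_p\int(v\cdot\theta)\,\theta^{\otimes p}\,\dd\theta-\sum_{l\le N}a_{lp}\,\theta_l^{\otimes p}\Bigr\|^2 .
\end{equation}

For $p=2i+1$, contract one index of the tensor with $v$, which does not increase its norm. View the result as an operator on $(\R^d)^{\otimes i}$. It is $b_pQ_i$ minus an operator of rank at most $N$, where
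\[
Q_i=\int(v\cdot\theta)^2\,\theta^{\otimes i}\otimes\theta^{\otimes i}\,\dd\theta .
\]
The non-zero eigenvalues of $Q_i$ are those of the integral operator with kernel $(v\cdot\theta)(v\cdot\theta')(\theta\cdot\theta')^i$. By Schur's test,
\[
\|Q_i\|_{\mathrm{op}}\le\sup_\theta\int|\theta\cdot\theta'|^i\,\dd\theta'\le Ci^{-(d-1)/2}.
\]
For large $i$, restricting the integral below to $v\cdot\theta\ge1/2$ and $|\theta-\theta'|\le i^{-1/2}$ gives
\[
\|Q_i\|_{\mathrm{HS}}^2=\iint(v\cdot\theta)^2(v\cdot\theta')^2(\theta\cdot\theta')^{2i}\,\dd\theta\,\dd\theta'\ge ci^{-(d-1)/2}.
\]
By the Eckart--Young theorem, the squared Hilbert--Schmidt distance from $Q_i$ to the operators of rank at most $N$ is at least $\|Q_i\|_{\mathrm{HS}}^2-N\|Q_i\|_{\mathrm{op}}^2$. This is at least $ci^{-(d-1)/2}$ when $i\ge AN^{2/(d-1)}$ and $A$ is a large constant. Substituting this and \eqref{eq:hermite} in \eqref{eq:chaos}, we find
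\[
\|q_G-q_{G_0}\|_2^2\ge c\sum_{i\ge AN^{2/(d-1)}}i^{-s-d/2-1}\ge cN^{-2\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Condition (M1) holds, so the proof of Theorem~\ref{thm:dp} applies to $G_0$. Let $\SSS$ and $N'$ be as in that proof. For $G\in\SSS$, $q_G$ is within $2/n$ of a mixture with at most $N'$ atoms. Since $(N')^{-\gamma}\asymp(\log n/n)^{r(s)}$ and $r(s)<1$, Lemma~\ref{lem:atoms} shows that
\[
\|q_G-q_{G_0}\|_2>c(\log n/n)^{r(s)}\qquad\text{for all }G\in\SSS
\]
when $n$ is large. The theorem follows from \eqref{eq:sieve}.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}\small
\item Ball, K. and Pajor, A. (1990). The entropy of convex bodies with ``few'' extreme points. In \emph{Geometry of Banach Spaces}, London Math. Soc. Lecture Note Ser. \textbf{158} 25--32.
\item Bansal, N. (2019). On a generalization of iterated and randomized rounding. In \emph{Proc. 51st ACM Symposium on Theory of Computing}.
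\item Barron, A.R. and Cover, T.M. (1991). Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} \textbf{37} 1034--1054.
\item Barron, A., Schervish, M.J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. \emph{Ann. Statist.} \textbf{27} 536--561.
\item Carl, B. (1997). Metric entropy of convex hulls in Hilbert spaces. \emph{Bull. London Math. Soc.} \textbf{29} 452--458.
\item Castillo, I. (2008). Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Stat.} \textbf{2} 1281--1299.
\item De Blasi, P., James, L.F. and Lau, J.W. (2010). Bayesian nonparametric estimation and consistency of mixed multinomial logit choice models. \emph{Bernoulli} \textbf{16} 679--704. arXiv:1102.5008.
\item Fox, J.T., Kim, K. and Yang, C. (2016). A simple nonparametric approach to estimating the distribution of random coefficients in structural models. \emph{J. Econometrics} \textbf{195} 236--254.
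\item Gautier, E. and Kitamura, Y. (2013). Nonparametric estimation in random coefficients binary choice models. \emph{Econometrica} \textbf{81} 581--607.
\item Ghosal, S., Ghosh, J.K. and van der Vaart, A.W. (2000). Convergence rates of posterior distributions. \emph{Ann. Statist.} \textbf{28} 500--531.
\item Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} \textbf{69} 217--232.
\item Hayakawa, S., Oberhauser, H. and Lyons, T. (2022). Positively weighted kernel quadrature via subsampling. \emph{Adv. Neural Inf. Process. Syst.} \textbf{35}. arXiv:2107.09597.
\item Hinrichs, A., Krieg, D., Novak, E. and Vyb\'\i ral, J. (2021). Lower bounds for the error of quadrature formulas for Hilbert spaces. \emph{J. Complexity} \textbf{65} 101544.
\item Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. Providence, RI: Amer. Math. Soc.
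\item Li, M., Zhang, P. and Bing, X. (2026). Nonparametric maximum likelihood estimation for mixtures of logistic regressions. arXiv:2611.14445.
\item Ma, L., Siegel, J.W. and Xu, J. (2022). Uniform approximation rates and metric entropy of shallow neural networks. \emph{Res. Math. Sci.} \textbf{9} 46.
\item Maiorov, V.E. (1999). On best approximation by ridge functions. \emph{J. Approx. Theory} \textbf{99} 68--94.
\item Makovoz, Y. (1996). Random approximants and neural networks. \emph{J. Approx. Theory} \textbf{85} 98--109.
\item McFadden, D. (1974). Conditional logit analysis of qualitative choice behavior. In \emph{Frontiers in Econometrics} (P. Zarembka, ed.) 105--142. New York: Academic Press.
\item McFadden, D. and Train, K. (2000). Mixed MNL models for discrete response. \emph{J. Appl. Econometrics} \textbf{15} 447--470.
\item Neumayer, S., Sch\"afer, M. and Ullrich, T. (2026). Random nodes with positive weights: Richter--Tchakaloff rules and optimal positive quadrature. arXiv:2610.32699.
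\item Shen, W., Tokdar, S.T. and Ghosal, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. \emph{Biometrika} \textbf{100} 623--640.
\item Siegel, J.W. and Xu, J. (2024). Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. \emph{Found. Comput. Math.} \textbf{24} 481--537. arXiv:2101.12365.
\item van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. New York: Springer.
\item Walker, S.G. (2004). New approaches to Bayesian consistency. \emph{Ann. Statist.} \textbf{32} 2028--2043.
\end{list}

\end{document}
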